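\documentclass[11pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{The Exact Price of Causality in Multiuser Wireless Powered Mobile Edge Computing Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how much energy a wireless powered mobile edge computing (MEC) system loses by not knowing its future. A multi-antenna energy transmitter (ET) charges any number of users, which must execute randomly arriving tasks within $N$ slots by local computing and offloading. The offline optimum of this problem is known, whereas its online designs have been heuristic. First, for almost all static wireless power transfer (WPT) channels, we show that the minimum expected transmission energy is $N\Phi+\frac12\bar\kappa\ln N+O(1)$ offline and $N\Phi+(\frac32\bar\kappa+\beta)\ln N+O(1)$ online. All three coefficients are explicit: $\Phi$ is the long-run energy per slot, $\bar\kappa$ accounts for the task buffers, and $\beta$ accounts for steering the energy beams. We give a low-complexity policy whose total energy is within a constant of that of the best online policy, uniformly in $N$. By contrast, the existing certainty-equivalent design loses $\Omega(\sqrt N)$, even with one user. Next, we extend both expansions to finite-state fading. Finally, for one user under Rician fading, we show that the ratio of the online optimum to the offline optimum is $1+(\gamma+o(1))/\ln N$, where $\gamma$ is Euler's constant.
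\end{abstract}

\section{Introduction}
Wireless powered mobile edge computing (MEC) allows low-power devices to compute without battery replacement. An energy transmitter (ET) charges the devices by wireless power transfer (WPT), and each device spends the harvested energy on local computing and on offloading to an access point (AP). Early designs treated a single time block with given tasks \cite{You,WXWC}.

Wang, Xu, and Cui \cite{WXC} introduced dynamic task arrivals over a horizon of $N$ slots. For one user, they obtained the optimal offline solution, which has a staircase structure, and proposed heuristic online designs that replace future quantities by their means. Wang, Xing, and Xu \cite{WXX} considered a multiuser version that also accounts for the server's energy. They observed that dynamic programming is computationally prohibitive and developed a sliding-window heuristic. Another line of work, most recently \cite{He}, uses Lyapunov optimization to achieve a long-term average energy gap of $O(1/V)$ with a backlog of $O(V)$, without a deadline.

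These results leave the basic online questions open. What is the least energy that a causal policy can achieve, which policy achieves it, and how far is it from the offline optimum? We call the last quantity the \emph{price of causality}. In this paper, we answer these questions for the model of \cite{WXC} and its multiuser extension, with independent and identically distributed (i.i.d.) slots. Our main results are the following.
\begin{itemize}
\item First, we analyze the task allocation of one user. Relative to the long-run average, the best offline schedule spends an extra $\frac12\kappa\ln N+O(1)$ and the best online schedule an extra $\frac32\kappa\ln N+O(1)$, for an explicit $\kappa$. The online schedule deliberately keeps a stock of unexecuted tasks. The static-channel heuristic of \cite{WXC} has no such mechanism and loses $\Omega(\sqrt N)$.
\item Next, for any numbers of users and antennas and almost all static WPT channels, we determine the optimal online and offline transmission energies up to an additive constant, and give a policy that attains the former. The price of causality is $(\bar\kappa+\beta)\ln N+O(1)$. The term $\beta$ has no single-user counterpart.
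\item Finally, we consider time-varying WPT channels. The same expansions hold under finite-state fading. Under Rician fading with one user, the relative price of causality is $(\gamma+o(1))/\ln N$, regardless of the Rician factor and the task distribution.
\end{itemize}

Several earlier ideas enter the analysis. Steering a buffer away from zero to save energy goes back to the steady-state energy--delay tradeoffs in \cite{BG,Neely}. The closest precursor of our task allocation result is due to Lifshits and Nikitin \cite{LN}. They approximate a Wiener process under a one-sided constraint, with quadratic energy and no terminal constraint, and find logarithmic growth with a factor of two between adaptive diffusion strategies and the non-adaptive optimum. The harmonic sum in our offline formula is familiar from isotonic regression \cite{SGP}, and our online potential is suggested by the logarithmic transformation of stochastic control \cite{Fleming}. Logarithmic regret is known for online linear programs with a budget given in advance \cite{Bray}. The curvature term in $\beta$ comes from the second-order analysis of semidefinite programs (SDPs) \cite{Shapiro}, and Euler's constant is known to arise in single-choice optimal stopping \cite{KK}. In contrast to these works, we treat task and energy causality jointly, with a hard deadline and shared energy beams, and our converses cover all online policies.

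Section II presents the model. Section III analyzes the task allocation. Sections IV and V treat static and time-varying WPT channels, respectively, and Section VI concludes.

\emph{Notation:} We write $[x]^+=\max(x,0)$, $\|\cdot\|$ for the Euclidean norm, and $\bm S^\dagger$ for the pseudo-inverse. Vector inequalities are componentwise. The symbols $C$ and $c$ denote positive constants that may change from line to line. These constants, and those implied by $O(\cdot)$, may depend on the system but not on $N$.

\section{System Model and Problem Formulation}
The system consists of an ET with $M$ antennas, an AP with an MEC server, and $K$ single-antenna users. The horizon has $N$ slots of length $\tau$, and $n_i\triangleq N-i+1$ slots remain at the start of slot $i$. The WPT and the users' offloading links occupy orthogonal bands. For $K=1$, this is the model of \cite{WXC}.

\subsection{Task Execution at Users}
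In slot $i$, user $k$ receives $A_{k,i}\ge0$ task input-bits and executes $x_{k,i}\ge0$ bits. Task causality and the deadline require its backlog to satisfy
\begin{equation}\label{eq.task}
X_{k,i}=X_{k,i-1}+A_{k,i}-x_{k,i}\ge0,\qquad X_{k,0}=X_{k,N}=0.
\end{equation}
Let $g_{k,i}>0$ be its offloading channel power gain, $B$ its bandwidth, $\sigma_0^2$ the noise power, and $a_k>0$ its CPU energy coefficient. With the best split between local computing and offloading, executing $x$ bits costs
\[
f_k(x;g)=\min_{\ell,d\ge0,\ \ell+d=x}\Big\{a_k\ell^3+\frac{\tau\sigma_0^2}{g}\big(2^{d/(\tau B)}-1\big)\Big\}.
\]
This function is increasing and strictly convex in $x$. At a \emph{computation level} $\lambda>0$, the maximizer of $\lambda x-f_k(x;g)$ is
\begin{equation}\label{eq.xhat}
\hat x_k(\lambda;g)=\sqrt{\frac{\lambda}{3a_k}}+\tau B\Big[\log_2\frac{\lambda Bg}{\sigma_0^2\ln2}\Big]^+,
\end{equation}
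and the maximum is $f_k^*(\lambda;g)=\int_0^\lambda\hat x_k(v;g)\,dv$. Let $\lambda_k$ be the unique solution of $\E\hat x_k(\lambda_k;g_{k,1})=\E A_{k,1}$, and let $g_k^\circ=\sigma_0^2\ln2/(\lambda_kB)$ be the offloading threshold at this level.

\begin{assumption}\label{as.1}
The sequences $\{A_{k,i}\}_i$ and $\{g_{k,i}\}_i$, $1\le k\le K$, are mutually independent, and each is i.i.d.\ and bounded. Moreover, $\Var A_{k,1}>0$ and $\Pr(|g_{k,1}-g_k^\circ|\le\delta)=O(\delta)$ as $\delta\to0$.
\end{assumption}
The last condition holds for any bounded density and for any static gain other than $g_k^\circ$.

\subsection{Energy Beamforming at ET}
Let $\bm Q_i\succeq\bm0$ be $\tau$ times the ET's transmit covariance in slot $i$. The ET spends $\tr\bm Q_i$ and user $k$ harvests $\eta\bm h_{k,i}^H\bm Q_i\bm h_{k,i}$, where $\eta>0$ is the conversion efficiency. The WPT channels $\bm h_{k,i}\ne\bm0$ are independent of the tasks and the offloading gains. As in \cite{WXC}, there is no battery limit or peak power limit. Energy causality requires
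\begin{equation}\label{eq.energy}
\sum_{j\le i}f_k(x_{k,j};g_{k,j})\le\sum_{j\le i}\eta\bm h_{k,j}^H\bm Q_j\bm h_{k,j},\qquad\forall k,i.
\end{equation}

\subsection{Problem Formulation}
The problem of interest is
\[
(\mathcal P1):\quad\inf\ \E\sum_{i=1}^N\tr\bm Q_i\qquad\text{s.t. \eqref{eq.task} and \eqref{eq.energy} almost surely.}
\]
Its value is denoted by $J_N^{\rm off}$ when the whole realization is known in advance. It is denoted by $J_N^{\rm on}$ when the decisions in slot $i$ may depend only on $N$, the distributions, the arrivals and channels up to slot $i$, and independent randomization. The price of causality is $J_N^{\rm on}-J_N^{\rm off}$.

\section{Optimal Task Allocation at Each User}
In this section, we fix a user and drop its index. Define
\[
Z_i=A_i-\hat x(\lambda;g_i),\quad \sigma^2=\Var Z_1,\quad
\chi=\frac1{2\sqrt{3a\lambda}}+\frac{\tau B\Pr(g_1>g^\circ)}{\lambda\ln2},\quad \kappa=\frac{\sigma^2}{\chi}.
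\]
Also, let $e=\E f(\hat x(\lambda;g_1);g_1)$ and $\xi_i=\lambda A_i-f^*(\lambda;g_i)-e$. Both $Z_i$ and $\xi_i$ have zero mean and positive variance. For any schedule, define the deviation and the \emph{excess energy} in slot $i$ as
\[
u_i=x_i-\hat x(\lambda;g_i),\qquad D_i=f(x_i;g_i)-\lambda x_i+f^*(\lambda;g_i)\ge0.
\]
Then $X_i=X_{i-1}+Z_i-u_i$ and
\begin{equation}\label{eq.decomp}
f(x_i;g_i)=e+\xi_i+D_i-\lambda(X_i-X_{i-1}).
\end{equation}
Hence every feasible schedule consumes $Ne+\sum_i\xi_i+\sum_iD_i$ in total, and only the last sum depends on the schedule.

Let $\psi(p;g)=\int_0^p(\hat x(\lambda+v;g)-\hat x(\lambda;g))\,dv$. Fenchel's inequality, \eqref{eq.xhat}, and Assumption~\ref{as.1} give, for small $|p|$,
\begin{equation}\label{eq.psi}
D_i\ge pu_i-\psi(p;g_i),\qquad|\partial_p\psi(p;g)|\le C|p|,\qquad\E\,\partial_p\psi(p;g_1)=\chi p+O(p^2).
\end{equation}
The first relation is an equality when $x_i=\hat x(\lambda+p;g_i)$. Taking $p=\pm\delta$ yields, for small $\delta>0$,
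\begin{equation}\label{eq.u}
\delta|u_i|\le D_i+C\delta^2.
\end{equation}

\subsection{Offline Task Allocation}
\begin{proposition}\label{prop.off}
The offline schedule that minimizes the user's energy satisfies $\E\sum_iD_i=\frac12\kappa\ln N+O(1)$.
\end{proposition}
\begin{IEEEproof}
Let $S_m(v)=\sum_{i>N-m}(A_i-\hat x(v;g_i))$. By Lagrange duality, the minimum energy is
\[
E^{\rm off}=\max_{0\le v_1\le\dots\le v_N}\sum_i\big(v_iA_i-f^*(v_i;g_i)\big).
\]
The objective equals $\int_0^\infty S_{m(v)}(v)\,dv$, where $m(v)=|\{i:v_i>v\}|$. For $m'>m$, the difference $S_{m'}(v)-S_m(v)$ decreases strictly to $-\infty$ in $v$. Thus the pointwise maximizer $m(v)$ is nonincreasing and eventually zero, and $E^{\rm off}=\int_0^\infty\max_{0\le m\le N}S_m(v)\,dv$. Kac's identity for random walks, $\E\max_{0\le m\le N}S_m=\sum_{m=1}^N\E[S_m]^+/m$ \cite{Spitzer}, and the equality $\int_0^\infty[\E S_m(v)]^+dv=me$ give
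\[
\E E^{\rm off}=Ne+\sum_{m=1}^N\frac1m\int_0^\infty\Delta_m(v)\,dv,\qquad\Delta_m\triangleq\E\big([S_m]^+\big)-[\E S_m]^+.
\]
Write $v=\lambda+p$. Since the arrivals are bounded, $\Delta_m$ vanishes outside a fixed bounded interval. On that interval $|\E S_m|\ge cm|p|$, so Hoeffding's inequality gives $0\le\Delta_m\le C\sqrt m\exp(-cmp^2)$. The range $|p|>m^{-2/5}$ is therefore negligible.

In the remaining range, $S_m$ has mean $-\chi mp+O(mp^2)$ and standard deviation $\sqrt m(\sigma+O(|p|))$. By the $L^1$ Berry--Esseen theorem \cite{Goldstein}, replacing a sum of bounded i.i.d.\ variables by a Gaussian with the same mean and variance changes the expectation of a 1-Lipschitz function by $O(1)$. With $\mathsf n$ standard normal, it follows that
\[
\Delta_m(\lambda+p)=\E\big[\sigma\sqrt m\,\mathsf n-\chi m|p|\big]^++O(1+mp^2).
\]
Integration gives $\int\Delta_m=\sigma^2/(2\chi)+O(m^{-1/5})$, and summation over $m$ completes the proof.
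\end{IEEEproof}

\subsection{Online Task Allocation}
The online policy is Algorithm 1 in Table~\ref{tab.1}. In its computation level, the term $y/n_i$ spreads the backlog over the remaining slots, while the term $-1/y$ slows the user down when the buffer is nearly empty. Together they give the backlog the drift of a Brownian excursion.

\begin{table}[htp]
\caption{Algorithm 1 for Online Task Allocation}\label{tab.1}
\hrule\smallskip
\begin{itemize}
\item[a)] \textbf{Input:} A sufficiently large constant $y_0$, independent of $N$. In slot $i$, write $y=y_0+X_{i-1}/\sigma$.
\item[b)] \textbf{First phase:} While $y\le n_i/(5y_0)$, execute
$x_i=\min\big\{\hat x\big(\lambda+\frac\sigma\chi(\frac y{n_i}-\frac1y);g_i\big),\ X_{i-1}+A_i\big\}$.
\item[c)] \textbf{Final phase:} From the first slot in which this condition fails, execute $x_i=A_i+X_{i-1}/n_i$.
\end{itemize}
\smallskip\hrule
\end{table}

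\begin{proposition}\label{prop.on}
(a) Algorithm 1 satisfies \eqref{eq.task} and $\E\sum_iD_i\le\frac32\kappa\ln N+O(1)$. Moreover, $D_i\le C$, and every moment of $\sum_iD_i^{5/4}$ is $O(1)$.

(b) For every $C_0\ge0$ and every sufficiently large fixed integer $n_0$, all online schedules satisfy
\[
\E\sum_i\big(1-C_0(N-i+n_0)^{-1/4}\big)D_i\ge\tfrac32\kappa\ln N-O(1),
\]
where the constant does not depend on the schedule.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app.on}.
\end{IEEEproof}

Causality thus asymptotically triples the excess energy. The moment bounds in (a) and the weights in (b) are needed when the users are coupled through the ET. We next show that planning with the mean arrivals is much more expensive.

\begin{proposition}\label{prop.heur}
With static channels, the online design of \cite[Sec.~V-A]{WXC} has $\E\sum_iD_i\ge c\sqrt N$.
\end{proposition}
\begin{IEEEproof}
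That design re-solves the offline problem with all future arrivals set to $\mu=\E A_1$. The staircase solution empties the buffer if $X_{i-1}+A_i\le\mu$, and otherwise spreads the surplus evenly. Hence $X_i=(1-1/n_i)[X_{i-1}+Z_i]^+$, which is at most the random walk with steps $Z_i$ reflected at zero. By the persistence estimate for centered walks of finite variance \cite[Ch.~XII]{Feller},
\[
\Pr(X_i=0)\ge\Pr\Big(\max_{j\le i}(Z_1+\dots+Z_j)\le0\Big)\ge c/\sqrt i .
\]
If $X_{i-1}=0$ and $A_i<\mu$, then $x_i=A_i$ and $D_i>0$. Thus $\E[D_i\mid X_{i-1}=0]\ge c$, and summing over $i$ proves the claim.
\end{IEEEproof}

\section{Optimal Energy and Task Allocation Under Static WPT Channels}
In this section, $\bm h_{k,i}=\bm h_k$, while the offloading gains may still vary. Let $\bm H_k=\eta\bm h_k\bm h_k^H$, $\cA(\bm Q)=(\tr\bm H_k\bm Q)_k$, and $\bm H(\bm w)=\sum_kw_k\bm H_k$. The least transmission energy that delivers the vector $\bm v$ is
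\begin{equation}\label{eq.sdp}
\Phi(\bm v)=\min\{\tr\bm Q:\bm Q\succeq\bm0,\ \cA(\bm Q)\ge\bm v\}=\max_{\bm\nu\in\mathcal D}\bm\nu^T\bm v,
\end{equation}
where $\mathcal D=\{\bm\nu\ge\bm0:\bm H(\bm\nu)\preceq\bm I\}$. We collect the users' quantities into vectors $\bm e,\bm\xi_i,\bm D_i$.

\begin{assumption}\label{as.2}
At $\bm v=\bm e$, problem \eqref{eq.sdp} has unique primal and dual solutions $\bm Q^*$ and $\bm\nu$, and they are strictly complementary.
\end{assumption}
Explicitly, let $\bm S=\bm I-\bm H(\bm\nu)$, and let the $r$ columns of $\bm U$ be an orthonormal basis of $\ker\bm S$. Strict complementarity means that $\bm Q^*=\bm U\bm P^*\bm U^H$ with $\bm P^*\succ\bm0$, and that $\tr\bm H_k\bm Q^*>e_k$ whenever $\nu_k=0$.

\begin{lemma}\label{lem.generic}
Assumption~\ref{as.2} holds for Lebesgue-almost every $(\bm h_1,\dots,\bm h_K)$.
\end{lemma}
\begin{IEEEproof}
For a compact convex semialgebraic set, almost every linear objective has a unique maximizer and lies in the relative interior of the normal cone there \cite{BDL}. The normal cone of $\mathcal D$ at $\bm\nu$ consists of the vectors $\cA(\bm U\bm P\bm U^H)-\bm s$ with $\bm P\succeq\bm0$, $\bm s\ge\bm0$, and $\bm\nu^T\bm s=0$. This gives dual uniqueness and strict complementarity for almost every $\bm e$. With the primal objective $\tr\bm C\bm Q$, the optimal value is concave in $\bm C\succ\bm0$. It is therefore differentiable, with a unique minimizer, for almost every $\bm C$. Changing $\bm e$ and $\bm C$ is equivalent to a change $\bm h_k\mapsto t_k\bm C^{-1/2}\bm h_k$ with $t_k>0$. These maps preserve null sets, so Fubini's theorem completes the proof.
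\end{IEEEproof}

\subsection{The Optimal Energy Consumption}
We call the users in $\cK_+=\{k:\nu_k>0\}$ \emph{active}, and write $\cA_+$ for the restriction of $\cA$ to them. Other vectors are restricted to $\cK_+$ when the context requires it. Define
\[
\cT=\{\bm w\in\mathbb R^{\cK_+}:\bm U^H\bm H(\bm w)\bm U=\bm0\},\qquad
\bm G(\bm w)=\bm U^H\bm H(\bm w)\bm S^\dagger\bm H(\bm w)\bm U.
\]
Let the columns of $\bm T$ be an orthonormal basis of $\cT$. For $\bm P\succeq\bm0$, define the real symmetric matrix $\bm\Gamma_{\bm P}$ by $\bm z^T\bm\Gamma_{\bm P}\bm z=\tr(\bm P\bm G(\bm T\bm z))$. With $\bm\Sigma=\E\bm\xi_1\bm\xi_1^T\succ\bm0$, the \emph{beam steering constant} is the value of the convex problem
\begin{equation}\label{eq.beta}
\beta=\tfrac14\min\Big\{\tr\big(\bm\Gamma_{\bm P}^{-1}\bm T^T\bm\Sigma\bm T\big):\ \bm P\succeq\bm0,\ \bm\Gamma_{\bm P}\succ\bm0,\ \cA_+(\bm U\bm P\bm U^H)\le\bm e\Big\}.
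\end{equation}
We set $\beta=0$ if $\cT=\{\bm0\}$. The main result is the following.

\begin{theorem}\label{th.main}
Under Assumptions \ref{as.1} and \ref{as.2}, with $\bar\kappa=\sum_k\nu_k\kappa_k$,
\begin{align}
J_N^{\rm off}&=N\Phi(\bm e)+\tfrac12\bar\kappa\ln N+O(1),\label{eq.off}\\
J_N^{\rm on}&=N\Phi(\bm e)+\big(\tfrac32\bar\kappa+\beta\big)\ln N+O(1).\label{eq.on}
\end{align}
Algorithms 1 and 2 together form an online policy with expected energy $J_N^{\rm on}+O(1)$.
\end{theorem}

The proof uses matching primal and dual perturbations of \eqref{eq.sdp}. Let $\Phi_+$ be the value of \eqref{eq.sdp} with only the active users' constraints, and let $\Psi(\bm v)=\Phi_+(\bm v)-\bm\nu^T\bm v$. The function $\Psi$ is nonnegative, Lipschitz, and positively homogeneous.

\begin{lemma}\label{lem.sdp}
We have $\dim\cT=|\cK_+|-r^2$, and \eqref{eq.beta} has a minimizer $\bm P_0$. Set $\bm L=\frac12\bm T\bm\Gamma_{\bm P_0}^{-1}\bm T^T$, with $\bm L=\bm0$ and $\bm P_0=\bm P^*$ if $\cT=\{\bm0\}$. Then the following hold.
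\begin{itemize}
\item[(i)] $\E\,\bm\xi_1^T\bm L\bm\xi_1=2\beta$ and $\E\tr(\bm P_0\bm G(\bm L\bm\xi_1))=\beta$.
\item[(ii)] Let $\bm P_\theta=(1-\theta)\bm P_0+\frac\theta2\bm P^*$ and $\bm m_\theta=\cA_+(\bm U\bm P_\theta\bm U^H)$. There is $\theta_0\in(0,1)$ such that, for $0<\theta\le\theta_0$ and all $\bm z$,
\[
\Psi(\bm m_\theta+\bm z)\le\tr(\bm P_0\bm G(\bm L\bm z))+C\theta\|\bm z\|^2+C\|\bm z\|\,\mathbf 1\{\|\bm z\|>c\theta\}.
\]
\item[(iii)] There are a homogeneous quadratic map $\bm d:\cT\to\mathbb R^{\cK_+}$ and a constant $C_2\ge0$ such that $\bar{\bm d}\triangleq\E\bm d(\bm L\bm\xi_1)\ge\bm0$, $\bm e^T\bar{\bm d}=\beta$, and
\[
\bm\nu(\bm w)\triangleq\bm\nu+\bm w-\bm d(\bm w)-C_2\|\bm w\|^3\bm\nu\in\mathcal D\quad\text{for all small }\bm w\in\cT.
\]
\end{itemize}
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app.sdp}.
\end{IEEEproof}

\subsection{Obtaining the Online Energy Allocation}
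The ET runs Algorithm 2 in Table~\ref{tab.2}. It delivers most of the energy in advance and saves for the last slots the beams that are cheapest to steer, namely those in $\bm P_0$. Each unexpected demand is spread over the remaining slots. The parameter $\theta_i$ maintains a reserve in the batteries.

\begin{table}[htp]
\caption{Algorithm 2 for Online Energy Beamforming}\label{tab.2}
\hrule\smallskip
\begin{itemize}
\item[a)] \textbf{Input:} A sufficiently small constant $\epsilon>0$. Set $\theta_i=\theta_0n_i^{-1/8}$. Set $\delta_i=\epsilon$ if $n_i>\epsilon N$, and $\delta_i=1$ otherwise.
\item[b)] \textbf{Precharge:} In slot 1, transmit $\bm Q^{\rm pre}=\bm U(N\bm P^*-\sum_i\delta_i\bm P_{\theta_i})\bm U^H$.
\item[c)] \textbf{Steering:} In each slot $i$, compute $\bm z_i=\sum_{j\le i}(\bm\xi_j+\bm D_j)/n_j$, and also transmit a minimizer for $\Phi_+(\delta_i\bm m_{\theta_i}+\bm z_i)$.
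\item[d)] \textbf{Top-up:} If a user would still violate \eqref{eq.energy}, send it the missing energy by maximum ratio transmission.
\end{itemize}
\smallskip\hrule
\end{table}

\begin{IEEEproof}[Proof of Theorem \ref{th.main}]
First, we analyze the proposed policy. Since $\sum_i\delta_i\le2\epsilon N$ and $\bm P_\theta\preceq C\bm P^*$, we have $\bm Q^{\rm pre}\succeq(1-C\epsilon)N\bm Q^*\succeq\bm0$. H\"older's inequality gives
\[
\sum_{j\le i}\frac{D_{k,j}}{n_j}\le Cn_i^{-4/5}\Big(\sum_jD_{k,j}^{5/4}\Big)^{4/5}.
\]
The rest of $\bm z_i$ is a sum of independent centered terms, and $\sum_{j\le i}n_j^{-2}\le2/n_i$. By Proposition~\ref{prop.on}(a) and Lemma~\ref{lem.sdp}(i),
\begin{equation}\label{eq.z}
\E\|\bm z_i\|^6\le Cn_i^{-3},\qquad\E\tr(\bm P_0\bm G(\bm L\bm z_i))=\beta\sum_{j\le i}n_j^{-2}+O(n_i^{-13/10}).
\end{equation}
We also use the identities
\begin{equation}\label{eq.id}
\tr\bm Q=\bm\nu^T\cA(\bm Q)+\tr\bm S\bm Q,\qquad\sum_{j\le i}\bm z_j=\sum_{j\le i}(\bm\xi_j+\bm D_j)-(N-i)\bm z_i.
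\end{equation}
They show that the expected cost of steps b) and c) is
\[
N\Phi(\bm e)+\E\sum_i\bm\nu^T\bm D_i+\E\sum_i\Psi(\delta_i\bm m_{\theta_i}+\bm z_i).
\]
The second term is at most $\frac32\bar\kappa\ln N+O(1)$. We bound the third by homogeneity, Lemma~\ref{lem.sdp}(ii), and \eqref{eq.z}. Each slot with $n_i>\epsilon N$ contributes $O(1/N)$, and each other slot contributes at most $\beta\sum_{j\le i}n_j^{-2}+O(n_i^{-9/8})$. As $\sum_i\sum_{j\le i}n_j^{-2}=\sum_jn_j^{-1}$, the third term is at most $\beta\ln N+O(1)$.

The top-ups for a user cost at most a constant times its largest energy deficit under steps b) and c). Note that $\bm m_\theta\le(1-\theta/2)\bm e$ and that $\theta_i$ increases with $i$. By \eqref{eq.decomp} and \eqref{eq.id}, the energy balance of an active user after slot $i$ is at least
\begin{equation}\label{eq.balance}
\sum_{j>i}(\bm e-\delta_j\bm m_{\theta_j})_k-(N-i)z_{k,i}+\lambda_kX_{k,i}\ge(N-i)\big(\theta_ie_k/2-\|\bm z_i\|\big).
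\end{equation}
Its expected largest deficit is thus at most $C\sum_in_i\theta_i^{-5}\E\|\bm z_i\|^6=O(1)$. For small $\epsilon$, an inactive user receives at least $N(e_k+c)$ from the precharge. Its total consumption is $Ne_k+R_k$, where $R_k=\sum_i(\xi_{k,i}+D_{k,i})$, and Proposition~\ref{prop.on}(a) gives
\begin{equation}\label{eq.R}
\E R_k^2\le CN+2N\,\E\sum_iD_{k,i}^2\le CN.
\end{equation}
Its expected deficit is at most $\E R_k^2/(cN)=O(1)$. This proves the upper bound in \eqref{eq.on}. The matching lower bound is proved in Appendix~\ref{app.conv}.

Next, we prove \eqref{eq.off}. An offline ET can send all the energy in slot 1, so $J_N^{\rm off}=\E\Phi(\bm E^{\rm off})$, where $\bm E^{\rm off}$ collects the users' minimum consumptions. The bound $\Phi(\bm v)\ge\bm\nu^T\bm v$ and Proposition~\ref{prop.off} give the lower bound. For the upper bound, put $\bm R=\bm E^{\rm off}-N\bm e$. The total offline excess lies between zero and that of Algorithm 1, so $\E\|\bm R\|^2\le CN$ as in \eqref{eq.R}. Transmit $N\bm U(\bm P^*-\epsilon\bm P_{\theta_0})\bm U^H$, a minimizer for $\Phi_+(\epsilon N\bm m_{\theta_0}+\bm R)$, and top-ups for the inactive users. Lemma~\ref{lem.sdp}(ii) implies $\Psi(\bm m_{\theta_0}+\bm z)\le C\|\bm z\|^2$ for all $\bm z$. The cost is therefore at most $\bm\nu^T\bm E^{\rm off}+C\|\bm R\|^2/N$, which proves \eqref{eq.off}.
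\end{IEEEproof}

\begin{remark}
The price of causality, $(\bar\kappa+\beta)\ln N+O(1)$, has two separate sources.
\begin{itemize}
\item First, each user pays $\kappa_k\ln N$ for controlling its task buffer causally. This energy is charged at the marginal WPT price $\nu_k$.
\item Second, the ET pays $\beta\ln N$ for aiming its beams before it knows the final demands. We have $\beta>0$ if and only if $|\cK_+|>r^2$. In that case the $r^2$ real parameters of a covariance on the optimal beam subspace cannot absorb the fluctuations of all active users.
\end{itemize}
\end{remark}

\begin{example}
For one user with static channels, Assumption~\ref{as.2} always holds, $\beta=0$, and $\kappa=f''(\E A_1)\Var A_1$. Suppose that $g<g^\circ$ and that the arrivals are uniform on $[0,A_{\max}]$. Then $\kappa=2e$. In units of $e/(\eta\|\bm h\|^2)$, the offline optimum is $N+\ln N+O(1)$ and the online optimum is $N+3\ln N+O(1)$, whereas the heuristic of \cite{WXC} costs at least $N+c\sqrt N$.
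\end{example}

\begin{example}
Consider two statistically identical users with $\eta\|\bm h_k\|^2=1$ and $\eta|\bm h_1^H\bm h_2|=\varrho\in(0,1)$. Then $r=1$, $\nu_k=1/(1+\varrho)$, and $\beta=\varrho\Var(\xi_{1,1})/(2e_1(1-\varrho^2))$. Beam steering thus dominates the price of causality when the channels are nearly parallel.
\end{example}

\section{Optimal Energy and Task Allocation Under Time-Varying WPT Channels}
\subsection{Finite-State Fading}
Suppose that $(\bm h_{1,i},\dots,\bm h_{K,i})$ is i.i.d.\ over the slots and takes finitely many values $(\bm h_1^{(s)},\dots,\bm h_K^{(s)})$, each with positive probability. Redefine $\bm H_k$ as the block-diagonal matrix with blocks $\eta\bm h_k^{(s)}\bm h_k^{(s)H}$, and take $\bm Q$, $\bm U$, and $\bm P$ to be block-diagonal in \eqref{eq.sdp}, Assumption~\ref{as.2}, and \eqref{eq.beta}.

\begin{theorem}\label{th.finite}
With these definitions, Assumption~\ref{as.2} holds for almost all channel values. Under Assumptions \ref{as.1} and \ref{as.2}, the expansions \eqref{eq.off} and \eqref{eq.on} remain valid.
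\end{theorem}
\begin{IEEEproof}
Every operation in the proofs of Lemmas \ref{lem.generic} and \ref{lem.sdp} preserves the block structure, with $r^2$ replaced by the sum of the squared block ranks. A transmission in state $s$ corresponds to a matrix supported on block $s$. Hence both lower bounds apply unchanged.

For the upper bounds, hold each block of each planned transmission until its state occurs, discard what is still pending at the deadline, and send top-ups in the current state. Only the additional top-ups need to be bounded. Let $\iota$ be the first slot by which all states have occurred. It has a geometric tail, and by task causality the users consume at most $C\iota^3$ before it. This settles the offline case and shows that delaying the precharge costs $O(1)$.

From slot $\iota$ on, the inactive users are covered as before. The energy pending at slot $i$ is at most
\[
C\sum_{j\le i}(1+\|\bm z_j\|)\,\mathbf 1\{\text{some state is absent from slots }j,\dots,i\},
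\]
which has a bounded third moment by independence and \eqref{eq.z}. Use half of the reserve $(N-i)\theta_ie_k/2$ in \eqref{eq.balance} against this quantity, and the other half as before. The expected deficit grows by at most $C\sum_in_i^{-7/4}=O(1)$.
\end{IEEEproof}

\subsection{Rician Fading}
We finally consider the single-user channel model simulated in \cite{WXC}. Let $\bm h_i\sim\mathcal{CN}(\bm h_0,\omega\bm I)$ be i.i.d., with $M\ge2$ and $\omega>0$, and put $h_i=\|\bm h_i\|^2$. In this subsection the offloading gains may have any distribution with finite mean. Define $b_N$ by $\Pr(h_1>b_N)=1/N$, so that $b_N\sim\omega\ln N$. Since the WPT gain is unbounded, the main cost of causality now lies in choosing when to charge.

\begin{theorem}\label{th.rice}
With $\gamma=0.5772\ldots$ denoting Euler's constant,
\[
J_N^{\rm on}=\frac{Ne}{\eta b_N}\Big(1+\frac{1+o(1)}{\ln N}\Big),\qquad
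J_N^{\rm off}=\frac{Ne}{\eta b_N}\Big(1+\frac{1-\gamma+o(1)}{\ln N}\Big).
\]
In particular, $J_N^{\rm on}/J_N^{\rm off}=1+(\gamma+o(1))/\ln N$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app.rice}.
\end{IEEEproof}

The online expansion is attained by a threshold rule. Set $v_0=\infty$ and $v_{m+1}=\E\min(1/h_1,v_m)$. The ET delivers the energy $e$ intended for slot $i$ in the first slot $j\le i$ with $1/h_j\le v_{i-j}$, and covers the remaining demand by top-ups.

\section{Concluding Remark}
This paper determined the optimal online energy of multiuser wireless powered MEC up to an additive constant, for almost all static and finite-state WPT channels. The policy that attains it keeps a stock of tasks at the users and a reserve of steerable beams at the ET. For one user under Rician fading, we obtained the exact leading term of the price of causality. Several questions remain open.
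\begin{itemize}
\item The policies use the statistics of the tasks and channels. We have not determined the additional cost of learning them.
\item Theorem~\ref{th.rice} covers one user. With several users, the directions of the rare strong channels matter as well as their gains.
\item Finite batteries, peak power limits, and nonlinear rectifiers restrict precharging and may change the coefficients.
\end{itemize}

\appendix
\subsection{Proof of Proposition \ref{prop.on}}\label{app.on}
We measure bits in units of $\sigma$ and energy in units of $\kappa$, so that $\sigma=\chi=\kappa=1$. One-step expectations are conditional on the preceding slots.

\emph{1) Achievability.} Feasibility is immediate, since the final phase starts at the latest in slot $N$. In a slot of the first phase, put
\[
n=n_i,\quad t=y/n,\quad s=1/y,\quad p=t-s,\quad\rho=t+s.
\]
Then $1/n=ts\le\rho^2$ and $\rho\le2/y_0$. Let $\tilde y=y+Z_i-\partial_p\psi(p;g_i)$ and $\pi=[y_0-\tilde y]^+$. The user executes $\hat x(\lambda+p;g_i)-\pi$ bits, and the next state is $(n-1,\tilde y+\pi)$. By \eqref{eq.psi} and the monotonicity of $f$,
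\begin{equation}\label{eq.D}
D_i\le C\rho^2+\lambda\pi,\qquad\E D_i\le p^2/2+C\rho^3+\lambda\E\pi.
\end{equation}
Define $\mathcal L=-\partial_n-p\,\partial_y+\frac12\partial_y^2$ and
\[
V(n,y)=\frac{y^2}{2n}-\ln y+\frac32\ln n,\qquad\Lambda(n,y)=\frac{y^{5/2}}{n^{3/2}}+\frac1{\sqrt y}-\frac{c_1}{n^{1/4}}.
\]
We have $V\ge0$ for $n\ge1$. Differentiation gives $\mathcal LV=-p^2/2$ and
\[
\mathcal L\Lambda=-t^{5/2}-\tfrac18s^{5/2}+\frac{35\sqrt t+4\sqrt s}{8n}-\frac{c_1}4n^{-5/4}\le-c\rho^{5/2},
\]
where the inequality follows from Young's inequality for a large absolute constant $c_1$.

Set $\alpha=0$ for $F=V$ and $\alpha=\frac12$ for $F=\Lambda$. Then $|\partial_y^j\partial_n^lF|\le C\rho^{j+2l+\alpha}$ for $1\le j+l\le3$. The increment $\tilde y-y$ is bounded by a constant $C_1$, has mean $-p+O(\rho^2)$, and has second moment $1+O(\rho)$. Taylor's theorem yields
\begin{equation}\label{eq.taylor}
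\E F(n-1,\tilde y)=F(n,y)+\mathcal LF+O(\rho^{3+\alpha}),
\end{equation}
uniformly in all large $y_0$. Fix $y_0$ large enough that $\E\Lambda(n-1,\tilde y)\le\Lambda(n,y)-c\rho^{5/2}$.

Since $n-1\ge4y_0^2$, we have $t\le s/4$ at every state $(n-1,y')$ with $y'\in[y_0-C_1,y_0]$. At these states $\partial_yV\le0$ and $\partial_yΛ\le-\frac3{16}y_0^{-3/2}$. Hence
\[
V(n-1,\tilde y+\pi)\le V(n-1,\tilde y),\qquad\Lambda(n-1,\tilde y+\pi)\le\Lambda(n-1,\tilde y)-c\pi.
\]
Let $n^\circ$ be the length of the final phase. At its start $\Lambda\ge cn^\circ-c_1$, while initially $\Lambda(N,y_0)=O(1)$. Summing over the first phase gives
\[
\Xi\triangleq n^\circ+\sum(\rho^{5/2}+\pi)\le C+C\mathcal M,
\]
where $\mathcal M$ is the sum of the martingale differences $\Lambda(n-1,\tilde y)-\E\Lambda(n-1,\tilde y)$. Thus $\E\Xi=O(1)$. Each difference is $O(\rho^{3/2})$, so Burkholder's inequality gives $\E\Xi^{2j}\le C+C\,\E(\sum\rho^3)^j\le C+C\,\E\Xi^j$. By induction, all moments of $\Xi$ are $O(1)$.

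In the final phase, $X_{i-1}/n_i$ is constant. It is bounded because $y\le(n^\circ+1)/(5y_0)+C_1+y_0$ at the start of that phase. Together with \eqref{eq.D}, this gives $D_i\le C$ in all slots and $\sum_iD_i^{5/4}\le C\Xi$. Finally, summing \eqref{eq.D} and \eqref{eq.taylor} with $F=V$ gives
\[
\E\sum_iD_i\le V(N,y_0)+C\,\E\Xi=\tfrac32\ln N+O(1).
\]

\emph{2) Converse.} Let $J$ and $y_0$ be large constants, chosen below. Define $q(t)=t/(1+J\sqrt t)^2<J^{-2}$, $\varphi(t)=\int_0^tq$, and
\[
W(n,y)=n\varphi(y/n)-\ln y-y^{-1/2}+\tfrac32\ln n.
\]
The function $q$ is increasing and satisfies $q/t=(1-J\sqrt q)^2$, $q'=(1-J\sqrt q)^3$, and $|tq''|\le\frac32$. In addition,
\begin{equation}\label{eq.conj}
tq-\varphi(t)=\int_0^q\frac{v\,dv}{(1-J\sqrt v)^2}\ge\frac{q^2}2+\frac45Jq^{5/2}.
\end{equation}
In slot $i$, we now write $n=N-i+n_0$, $y=y_0+X_{i-1}$, $s=1/y$, $q=q(y/n)$, $\rho=q+s+n^{-1/2}$, and $\varepsilon=C_0n^{-1/4}\le\frac12$. For $y\ge1$,
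\[
p\triangleq\partial_yW=q-s+\tfrac12s^{3/2},\quad\partial_y^2W=\frac{q'}n+s^2-\tfrac34s^{5/2}>0,\quad|\partial_y^3W|\le C\Big(\frac sn+s^3\Big).
\]
Until they are fixed, $J$, $y_0$, and $n_0$ do not affect the constants $C$, provided that they are large.

Let $p'=\partial_yW(n,y+Z_i)=p+O(\rho^2)$. Convexity gives $W(n,y+Z_i-u_i)\ge W(n,y+Z_i)-p'u_i$. Adding $1-\varepsilon$ times the first inequality of \eqref{eq.psi}, taken at $p'/(1-\varepsilon)$, eliminates the decision $u_i$:
\[
(1-\varepsilon)D_i+W(n,y_0+X_i)\ge W(n,y+Z_i)-(1-\varepsilon)\psi\Big(\frac{p'}{1-\varepsilon};g_i\Big).
\]
By Taylor's theorem and \eqref{eq.psi}, the right side has expectation at least
\[
W(n,y)+\tfrac12\partial_y^2W-\tfrac12p^2-C(\rho^3+\varepsilon\rho^2).
\]
Next, $q(y/n')\ge(1-1/n)q$ for $n\le n'\le n+1$. Hence \eqref{eq.conj} and $J\sqrt q<1$ give
\[
W(n,y)-W(n+1,y)\ge\tfrac12q^2+\tfrac45Jq^{5/2}-\frac3{2n}-C\rho^3.
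\]
We also have $q'\ge1-3J\sqrt q$ and $q(s-\frac12s^{3/2})\ge(1-2J\sqrt q-\frac12\sqrt s)/n$. When $p^2$ is expanded, the terms $q^2/2$, $s^2/2$, and $3/(2n)$ cancel, leaving
\begin{multline*}
\E\big[(1-\varepsilon)D_i+W(n,y_0+X_i)\big]-W(n+1,y_0+X_{i-1})\\
\ge\tfrac45Jq^{5/2}+\tfrac18s^{5/2}-\frac{7J\sqrt q+\sqrt s}{2n}-C(\rho^3+\varepsilon\rho^2).
\end{multline*}
Since $q<J^{-2}$ and $s\le1/y_0$, we can fix $J$ and $y_0$ so that half of the two positive terms absorbs the cubic terms in $q$ and $s$. By Young's inequality, the other half absorbs the remaining negative terms up to $O(n^{-5/4})$. This error is summable. Since $X_0=X_N=0$, telescoping gives the lower bound
\[
W(N+n_0,y_0)-W(n_0,y_0)-O(1)=\tfrac32\ln N-O(1),
\]
which proves (b).

\subsection{Proof of Lemma \ref{lem.sdp}}\label{app.sdp}
If $\cA_+(\bm U\bm\Delta\bm U^H)=\bm0$ for a Hermitian $\bm\Delta$, then $\bm Q^*+\epsilon\bm U\bm\Delta\bm U^H$ is optimal for small $\epsilon$, by strict complementarity and \eqref{eq.id}. Primal uniqueness forces $\bm\Delta=\bm0$. Therefore $\bm\Delta\mapsto\cA_+(\bm U\bm\Delta\bm U^H)$ is injective with range $\cT^\perp$, and its adjoint $\bm w\mapsto\bm U^H\bm H(\bm w)\bm U$ has a linear right inverse $\mathcal J$. This gives the dimension of $\cT$.

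Every $\bm w\in\cT$ satisfies $\bm w^T\bm e=\tr\bm H(\bm w)\bm Q^*=0$. If also $\bm G(\bm w)=\bm0$, then $\bm H(\bm w)\bm U=\bm0$, so $\bm\nu+\epsilon\bm w$ is dual optimal for small $\epsilon$, and $\bm w=\bm0$. Thus $\bm\Gamma_{\bm P^*}\succ\bm0$. The set $\mathcal Q=\{\bm P\succeq\bm0:\cA_+(\bm U\bm P\bm U^H)\le\bm e\}$ is compact, and the objective of \eqref{eq.beta} diverges as $\bm\Gamma_{\bm P}$ becomes singular. Hence a minimizer exists. Part (i) follows by substituting the definition of $\bm L$.

Next, we prove (ii). Let $\bm W(\bm z)=\bm S^\dagger\bm H(\bm L\bm z)\bm U$. For $\bm w\in\cT$,
\[
\bm w^T\cA_+\big(\bm W(\bm z)\bm P_0\bm U^H+\bm U\bm P_0\bm W(\bm z)^H\big)=2\bm w^T\bm T\bm\Gamma_{\bm P_0}\bm T^T\bm L\bm z=\bm w^T\bm z.
\]
There is consequently a Hermitian $\bm\Delta(\bm z)$, linear in $\bm z$, such that
\[
\cA_+\big(\bm W(\bm z)\bm P_0\bm U^H+\bm U\bm P_0\bm W(\bm z)^H+\bm U\bm\Delta(\bm z)\bm U^H\big)=\bm z.
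\]
Define $\bm Q(\theta,\bm z)=(\bm U+\bm W(\bm z))(\bm P_\theta+\bm\Delta(\bm z))(\bm U+\bm W(\bm z))^H$. The polynomial map $\cA_+(\bm Q(\theta,\bm z))-\bm m_\theta$ vanishes at $\bm z=\bm0$, and its derivative in $\bm z$ at $(0,\bm0)$ is the identity. The implicit function theorem gives $\bm z'=\bm z+O(\theta\|\bm z\|+\|\bm z\|^2)$ with $\cA_+(\bm Q(\theta,\bm z'))=\bm m_\theta+\bm z$. As $\bm P_\theta\succeq\theta\bm P^*/2$, the matrix $\bm Q(\theta,\bm z')$ is positive semidefinite when $\|\bm z\|\le c\theta$. In that case,
\[
\Psi(\bm m_\theta+\bm z)\le\tr\bm S\bm Q(\theta,\bm z')=\tr\big((\bm P_\theta+\bm\Delta(\bm z'))\bm G(\bm L\bm z')\big)=\tr(\bm P_0\bm G(\bm L\bm z))+O(\theta\|\bm z\|^2).
\]
For larger $\bm z$, the bound follows from $\Psi(\bm m_\theta)=0$ and the Lipschitz property.

Finally, we prove (iii), which is trivial if $\cT=\{\bm0\}$. Let $\bar{\bm G}=\E\bm G(\bm L\bm\xi_1)$. The derivative of the objective of \eqref{eq.beta}, including the factor $\frac14$, at $\bm P_0$ in the direction $\bm P-\bm P_0$ is $\beta-\tr\bm P\bar{\bm G}$. Hence $\max_{\bm P\in\mathcal Q}\tr\bm P\bar{\bm G}=\beta$. Since $\bm P^*/2$ is strictly feasible, SDP duality provides $\bar{\bm d}\ge\bm0$ with $\bm e^T\bar{\bm d}=\beta$ and $\bm U^H\bm H(\bar{\bm d})\bm U\succeq\bar{\bm G}$. Set
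\[
\bm d(\bm w)=\mathcal J(\bm G(\bm w))+\frac{\|\bm w\|^2}{\E\|\bm L\bm\xi_1\|^2}\big(\bar{\bm d}-\mathcal J(\bar{\bm G})\big).
\]
Then $\E\bm d(\bm L\bm\xi_1)=\bar{\bm d}$ and $\bm U^H\bm H(\bm d(\bm w))\bm U\succeq\bm G(\bm w)$. In a unitary basis $[\bm U,\bm U_\perp]$, the blocks of $\bm I-\bm H(\bm\nu(\bm w))$ are as follows. The first diagonal block is at least $\bm G(\bm w)+C_2\|\bm w\|^3\bm I$, the off-diagonal block is $-\bm U_\perp^H\bm H(\bm w)\bm U+O(\|\bm w\|^2)$, and the second diagonal block is at least $\bm U_\perp^H\bm S\bm U_\perp-C\|\bm w\|\bm I\succ\bm0$. The Schur complement is therefore at least $(C_2-C)\|\bm w\|^3\bm I$, with $C$ independent of $C_2$. Taking $C_2\ge C$ completes the proof, as $\bm\nu(\bm w)\ge\bm0$ for small $\bm w$.

\subsection{Proof of the Online Converse in Theorem \ref{th.main}}\label{app.conv}
We construct random energy prices that are valid against every online policy. Let $m_i=N-i+n_0$, with $n_0$ large. Starting from $\bm w_0=\bm0$, set $\bm w_i=\bm w_{i-1}+\bm L\bm\xi_i/m_i$ up to and including the first slot $\iota$ with $\|\bm w_\iota\|>m_\iota^{-1/4}$, and keep $\bm w_i$ constant afterwards. Since the $\bm\xi_i$ are bounded and $\sum_{j\le i}m_j^{-2}\le2/m_i$, the Azuma--Hoeffding inequality gives
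\begin{equation}\label{eq.w}
\|\bm w_i\|\le2m_i^{-1/4},\qquad\E\|\bm w_i\|^3\le Cm_i^{-3/2},\qquad\Pr(\iota<i)\le C\sum_{j<i}\exp(-c\sqrt{m_j})\le\frac C{m_i}.
\end{equation}
The constants $C$ in this subsection do not depend on $n_0$.

Let $\bm\nu_i=\bm\nu(\bm w_i)\in\mathcal D$, as in Lemma~\ref{lem.sdp}(iii). The process $\bm w_i$ is a martingale, $\|\bm w_i\|^3$ is a submartingale, and $\bm d(\bm w_i)$ has drift $\mathbf 1\{\iota\ge i\}\bar{\bm d}/m_i^2\ge\bm0$. Hence each coordinate of $\bm\nu_i$ is a supermartingale. Its drift is $O(m_i^{-2})$, because $\bm\nu(\cdot)$ has bounded second derivatives near zero.

Consider any online policy of finite expected cost. Let $\bm f_i$ be its vector of consumptions in slot $i$, and let $\bm b_i\ge\bm0$ be its battery levels, with $\bm b_0=\bm0$. Since $\bm\nu_i\in\mathcal D$,
\[
\sum_i\tr\bm Q_i\ge\sum_i\bm\nu_i^T(\bm f_i+\bm b_i-\bm b_{i-1})=\sum_i\bm\nu_i^T\bm f_i+\bm\nu_N^T\bm b_N+\sum_{i<N}(\bm\nu_i-\bm\nu_{i+1})^T\bm b_i.
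\]
The last two terms have nonnegative expectations, because $\bm b_i$ is known at the end of slot $i$. Substituting \eqref{eq.decomp}, summing by parts once more, and using the drift bound, we obtain
\begin{equation}\label{eq.lb}
\E\sum_i\tr\bm Q_i\ge\E\sum_i\bm\nu_i^T(\bm e+\bm\xi_i)+\sum_{k\in\cK_+}\E\sum_i\Big(\nu_{k,i}D_{k,i}-\frac{CX_{k,i}}{m_i^2}\Big).
\end{equation}

First, we evaluate the first sum. Recall that $\bm w_i^T\bm e=0$. By Lemma~\ref{lem.sdp} and \eqref{eq.w},
\begin{align*}
\E\,\bm\nu_i^T\bm e&\ge\Phi(\bm e)-\beta\sum_{j\le i}m_j^{-2}-Cm_i^{-3/2},\\
\E\,\bm\nu_i^T\bm\xi_i&=\E(\bm\nu_i-\bm\nu_{i-1})^T\bm\xi_i=2\beta/m_i+O(m_i^{-5/4}).
\end{align*}
As $\sum_i\sum_{j\le i}m_j^{-2}\le\sum_jm_j^{-1}$, the first sum in \eqref{eq.lb} is at least $N\Phi(\bm e)+\beta\ln N-O(1)$.

Next, the deadline implies $\E X_{k,i}=\sum_{j>i}\E u_{k,j}$. Applying \eqref{eq.u} with $\delta=m_j^{-1/2}$ gives
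\[
\sum_i\frac{\E X_{k,i}}{m_i^2}\le\sum_j\frac{\E|u_{k,j}|}{m_j}\le\sum_jm_j^{-1/2}\,\E D_{k,j}+O(1).
\]
Moreover, $\nu_{k,i}\ge\nu_k(1-Cm_i^{-1/4})$ for active users. The term of user $k$ in \eqref{eq.lb} is thus at least $\nu_k\E\sum_i(1-C_0m_i^{-1/4})D_{k,i}-O(1)$, with $C_0$ independent of $n_0$. For a large fixed $n_0$, Proposition~\ref{prop.on}(b) bounds this below by $\frac32\nu_k\kappa_k\ln N-O(1)$. This proves the lower bound in \eqref{eq.on}.

\subsection{Proof of Theorem \ref{th.rice}}\label{app.rice}
Normalize $\eta=\omega=1$, and write $b=b_N$, $\bar F(x)=\Pr(h_1>x)$, and $\bar h_i=\max_{j\le i}h_j$. The scaled noncentral chi-square law of $h_1$ has a hazard rate tending to one, and $\E[1/h_1]<\infty$ because $M\ge2$. Hence $\bar F(x+v)/\bar F(x)\to\exp(-v)$ as $x\to\infty$. It follows that $\bar h_i-b_i$ converges in law to a standard Gumbel variable, whose mean is $\gamma$, and that its moments converge as well \cite{Pickands}. Also, $\E g_1<\infty$ implies that $Z_i$ and $\xi_i$ have finite moments of all orders, and \eqref{eq.decomp} and \eqref{eq.u} remain valid.

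\emph{1) Achievability.} Execute $x_i=\min\{\hat x(\lambda;g_i),X_{i-1}+A_i\}$, except in the last $\lceil\sqrt N\rceil$ slots, where $x_i=A_i+X_{i-1}/n_i$. Before these slots the backlog is a reflected centered walk, with third moment $O(N^{3/2})$. Since $f(x;g)\le ax^3$, the last slots consume $O(\sqrt N)$ in expectation. With Doob's inequality, this gives
\[
\E\max_i\Big[\sum_{j\le i}f(x_j;g_j)-ie\Big]^+=O(\sqrt N).
\]
Send each increment of this running maximum immediately as a top-up. The increments are independent of $\{h_i\}$, so their expected cost is $O(\sqrt N)$. It remains to deliver $e$ units by slot $i$, for each $i$. The expected price per unit is $\E[1/\bar h_i]$ offline, and $v_i$ under the threshold rule of Section V-B.

For the offline price, use $1/x=1/b_i-(x-b_i)/b_i^2+(x-b_i)^2/(b_i^2x)$ on the event $\bar h_i\ge b_i/2$. The complementary event contributes at most $\E[1/h_1](1-\bar F(b_i/2))^{i-1}$, which is negligible since $\bar F(b_i/2)=i^{-1/2+o(1)}$. Hence
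\[
\E[1/\bar h_i]=1/b_i-(\gamma+o(1))/b_i^2.
\]
For the online price, $v_i$ decreases to zero because $h_1$ is unbounded. With $\theta_i=1/v_i$,
\[
v_i-v_{i+1}=\int_{\theta_i}^\infty\frac{\bar F(x)}{x^2}\,dx\sim\frac{\bar F(\theta_i)}{\theta_i^2}.
\]
Thus $\theta_{i+1}-\theta_i\sim\bar F(\theta_i)$, and so $1/\bar F(\theta_{i+1})-1/\bar F(\theta_i)\to1$. It follows that $\bar F(\theta_i)\sim1/i$, $\theta_i=b_i+o(1)$, and $v_i=1/b_i+o(b_i^{-2})$.

Slots $i<\sqrt N$ contribute $O(\sqrt N)$. For the others, $b-b_i=(1+o(1))\ln(N/i)$ uniformly, and $b_i\ge b/3$. Dominated convergence and $\int_0^1\ln t\,dt=-1$ give $\sum_{i\ge\sqrt N}1/b_i=N/b+(1+o(1))N/b^2$. This proves both upper bounds.

\emph{2) Converse.} It suffices to consider policies, online or offline, with expected cost at most $(1+o(1))Ne/b$. The cost is at least $(Ne+\sum_i\xi_i+\sum_iD_i)/\bar h_N$. Since $\bar h_N/b\to1$ and $\sum_i\xi_i/N\to0$ in probability, we must have $\sum_iD_i/N\to0$ in probability. By \eqref{eq.u}, the same holds for $\sum_i|u_i|/N$.

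For $0<t<1$, let $\iota(t)$ be the first slot in which the cumulative harvested energy reaches $tNe$, with $\iota(t)=\infty$ if there is none. The inequality $f(x_i;g_i)\ge f(\hat x(\lambda;g_i);g_i)+\lambda u_i$, the law of large numbers, and energy causality imply
\begin{equation}\label{eq.hit}
\Pr(\iota(t)\le t'N)\to1,\qquad t<t'\le1.
\end{equation}
In addition, $\int_0^1\Pr(\iota(t)>N)\,dt\le\E|\sum_i\xi_i|/(Ne)=O(N^{-1/2})$. The cost is at least $Ne\int_0^1\mathbf 1\{\iota(t)\le N\}/h_{\iota(t)}\,dt$. Using $1/h\ge1/b-(h-b)/b^2$, its expectation is at least
\begin{equation}\label{eq.ricelb}
\frac{Ne}b\Big(1-O(N^{-1/2})-\frac1b\int_0^1I_N(t)\,dt\Big),\qquad I_N(t)\triangleq\E\big[(h_{\iota(t)}-b)\mathbf 1\{\iota(t)\le N\}\big].
\end{equation}
Fix $\alpha>0$ and put $Y_j=[h_j-b+\alpha]^+$. Since $\E\max_{j\le N}Y_j^2\le N\E Y_1^2=O(1)$, we have $I_N(t)\le C$. The Cauchy--Schwarz inequality and \eqref{eq.hit} also give
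\[
I_N(t)\le\E\big[Y_{\iota(t)}\mathbf 1\{\iota(t)\le t'N\}\big]-\alpha+o(1).
\]

For an offline policy, the expectation on the right is at most $\E[\bar h_{\lfloor t'N\rfloor}-b+\alpha]^+$. Letting $N\to\infty$, then $\alpha\to\infty$, and then $t'\downarrow t$ yields $\limsup_NI_N(t)\le\gamma+\ln t$.

For an online policy, $\iota(t)$ is a stopping time. The expectation is then at most the optimal stopping value $w_{\lfloor t'N\rfloor}$, where $w_0=0$ and
\[
w_{j+1}=\E\max(Y_1,w_j)=w_j+(1+o(1))\exp(\alpha-w_j)/N.
\]
The error is uniform in $j\le N$, because $w_j\le\E\max_{l\le N}Y_l=O(1)$. Therefore $\exp(w_{\lfloor t'N\rfloor})\to1+t'\exp(\alpha)$, and the same sequence of limits yields $\limsup_NI_N(t)\le\ln t$. Applying Fatou's lemma in \eqref{eq.ricelb}, with $b\sim\ln N$, proves both lower bounds.

\end{document}
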